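\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\G}{\mathbf{\Gamma}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A converse to the theorems of Thorin and Bondesson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be the sum of $n$ independent copies of an arbitrary real random variable $X$. We prove that $X$ is an extended generalized gamma convolution if and only if all products of a translate of $S_n$ with an independent gamma variable are infinitely divisible. It is even enough that the characteristic functions of these products do not vanish. Thorin's class is therefore the largest class of infinitely divisible laws which is closed under sums, translations and multiplication by gamma variables. Hyperbolically completely monotone functions are also characterized by an absence of zeros. As a by-product, a gamma variable times a positive self-decomposable variable need not be infinitely divisible.

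\medskip
\noindent\emph{Keywords:} generalized gamma convolution; hyperbolically completely monotone; infinite divisibility; Thorin's class; zeros of Stieltjes transforms.
\end{abstract}

\section{Introduction}\label{s1}

A real random variable $X$ belongs to Thorin's class $\cT$, or is an extended generalized gamma convolution, if $\EE[e^{ixX}]=e^{-\psi(x)}$ with
\begin{equation}\label{thorin}
\psi(x)=-ibx+\frac{\sigma^2x^2}{2}+\int_{\RR\setminus\{0\}}\Big(\log\Big(1-\frac{ix}{t}\Big)+\frac{ixt}{1+t^2}\Big)\,U(dt),
\end{equation}
where $b,\sigma\in\RR$ and $U$ is a positive measure integrating $\log(1+t^{-2})$. This class, introduced in \cite{T78}, is the weak closure of the real linear combinations of independent gamma variables. Its nonnegative members are the generalized gamma convolutions (GGC). All its members are self-decomposable (SD) and thus infinitely divisible (ID). The GGC class is also contained in Bondesson's class BO of ID laws on $[0,\infty)$ with a completely monotone (CM) L\'evy density. These facts can be found in \cite{B,SSV,SVH}.

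A function $f$ on $(0,\infty)$ is hyperbolically completely monotone (HCM) if $f(uv)f(u/v)$ is a CM function of $v+1/v$ for each $u>0$. The theory rests on two results from \cite{B}, which grew out of Thorin's proof that the lognormal law is ID \cite{T77}. The first is that a variable with an HCM density is GGC. The second is that a GGC remains a GGC after multiplication by an independent variable with an HCM density, for instance a gamma or a lognormal variable.

These results are the standard way to prove that a power or a product is ID, and much work has gone into extending them. Jedidi and Simon \cite{JS} applied them to powers of positive stable variables, in connection with a conjecture of Bondesson later proved in \cite{BS}. Bondesson \cite{B15} showed that the product of two independent GGC's is a GGC. Proofs of his conjecture that GGC is closed under powers larger than one have been posted in \cite{Sj,WY}. Kloster \cite{Kl} has just shown that the whole class $\cT$ is closed under multiplication by HCM variables.

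All these statements are sufficient conditions, and their conclusion is much stronger than the infinite divisibility one usually wants. They do not tell whether the rigid form (\ref{thorin}) is only a convenient hypothesis. A much wider class of ID laws might behave equally well under sums and products. For example, Wang \cite{W} proves that a GGC times a positively translated mixture of exponentials is always in BO.

The main result of this paper is that there is no wider class. If $S_n$ denotes the sum of $n$ independent copies of $X$ and $\G_k$ an independent gamma variable of shape $k$, then
\begin{equation}\label{main}
X\in\cT\quad\Longleftrightarrow\quad \G_k\times(S_n-c)\ \text{ is ID for all } k\ge1,\ n\ge1,\ c\in\RR .
\end{equation}
Nothing is assumed on $X$: it need not have moments or a density, nor be ID. Moreover, the only property of ID laws used in the proof is that their characteristic functions have no zeros. For this family of variables, the most elementary necessary condition for infinite divisibility is thus also sufficient. The direct implication in (\ref{main}) is contained in \cite{Kl}; our contribution is the converse.

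The closest earlier result that we know is due to Kwa\'snicki and Simon \cite{KS}: $X\in\cT$ if and only if every $S_n$ is weakly bell-shaped. We borrow from their paper the idea of applying Post's inversion formula to a Cauchy transform. Their hypothesis counts sign changes, and this controls the argument of the transform. The characterizations of GGC and $\cT$ in \cite{B90,Kl} also start from a positivity hypothesis. Here there is no such hypothesis, and the difficulty is to obtain analyticity and then a sign from non-vanishing alone. In this respect our result is closer to Newman's description \cite{N} of the even measures whose Gaussian tilts all have a Fourier transform with only real zeros.

In Section~\ref{s2} we prove two general results on Laplace transforms without zeros. In Section~\ref{s3} we deduce (\ref{main}) and several maximality properties of $\cT$ and GGC. One of them does not mention gamma variables at all. In Section~\ref{s4} we characterize HCM functions in the same manner, and we study what remains of (\ref{main}) for positive variables when translations are not allowed.

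\subsection*{Notations}

We set $\HH=\{z\in\CC:\re z>0\}$ and use principal branches for powers. The parameter $n$ is a positive integer, whereas $k$ is a real number unless otherwise stated. In sums and products of random variables, all terms are independent. We do not distinguish a variable from its law when speaking of classes. The letter $C$ denotes constants which may change from line to line but depend on neither $k$ nor $n$.

\section{Laplace transforms without zeros}\label{s2}

Throughout this section, $g:(0,\infty)\to\CC$ is a continuous function, not identically zero, with $|g|\le1$. For $k>0$ we set
\begin{equation}\label{I}
I_{k,n}(z)=\int_0^\infty x^{k-1}e^{-nzx}g(x)^n\,dx,\qquad z\in\HH .
\end{equation}
If $|g(x)|\le e^{-a/x}$ for some $a>0$, this makes sense for every $k\in\RR$. These functions are continuous in $(k,z)$, holomorphic in $z$ and not identically zero, and they satisfy
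\begin{equation}\label{der}
I_{k,n}'=-n\,I_{k+1,n}.
\end{equation}

\subsection{Automatic analyticity}

Our first result needs only one value of $n$, and only integer values of $k$.

\begin{theorem}\label{analytic}
Suppose that for some $n$, the function $I_{k,n}$ has no zero in $\HH$ for all large integers $k$. Then there is a holomorphic function $\psi$ on $\HH$ such that $g=e^{-\psi}$ on $(0,\infty)$.
\end{theorem}

We will use Harnack's inequality in the following form.

\begin{lemma}\label{harnack}
Consider a family of holomorphic functions $h$ on a domain $D$ whose real parts are locally uniformly bounded above. Suppose that $\max_K\re h$ is uniformly bounded below for some compact $K\subset D$. Then the derivatives $h'$ are locally uniformly bounded.
\end{lemma}

\begin{proof}
Let $D'$ be a relatively compact subdomain containing $K$, and let $B$ be a strict upper bound for the real parts on $D'$. Each positive harmonic function $B-\re h$ is at most $C$ at some point of $K$. By Harnack's inequality these functions are locally uniformly bounded on $D'$, and hence so are their gradients.
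\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
If $g^n=e^{-n\psi}$, then the continuous function $ge^{\psi}$ is a constant root of unity. We may therefore suppose that $n=1$. Put $N_k(z)=z^kI_{k,1}(z)/\Gamma(k)$, and define $M_k(\tau)=N_k(ke^{-\tau})$ on the strip $\Sigma=\{|\im\tau|<\pi/2\}$. We have
\begin{equation}\label{post}
|M_k(\tau)|\le(\cos\im\tau)^{-k}\ \text{ on }\Sigma,\qquad
M_k(\tau)=\EE[g(e^\tau\G_k/k)]\longrightarrow g(e^\tau)\ \text{ on }\RR,
\end{equation}
the limit being Post's inversion formula. Choose an open interval $J$ on which $g(e^\tau)\neq0$, and a point $\tau_0\in J$. For large integers $k$, let $L_k$ be a holomorphic logarithm of $M_k$ with $|\im L_k(\tau_0)|\le\pi$, and let $P_k=L_k'$. The sequence $L_k(\tau_0)$ is bounded. It suffices to prove that $(P_k)$ is locally uniformly bounded. Indeed, a subsequence of $(L_k)$ then converges to a holomorphic function $L$, and $\psi(x)=-L(\log x)$ has the required property by (\ref{post}).

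\medskip
\emph{Step 1: $P_k=o(k)$ locally uniformly.} By (\ref{post}) and Lemma~\ref{harnack}, the sequence $L_k/k$ is locally uniformly bounded. Every limit point $\ell$ satisfies $\re\ell(\tau)+\log\cos\im\tau\le0$ on $\Sigma$, with equality on $J$. The gradient of the left-hand side vanishes on $J$, so that $\ell'=0$ on $J$ and hence on $\Sigma$.

\medskip
\emph{Step 2: $P_k=O(1)$ locally uniformly.} From (\ref{der}) we get $N_{k+1}=N_k-zN_k'/k$. With $h_k=\log(1+1/k)$, this reads $M_{k+1}(\tau)=(M_k+M_k'/k)(\tau-h_k)$. Taking logarithmic derivatives gives
\begin{equation}\label{recP}
P_{k+1}(\tau)=\Big(P_k+\frac{P_k'}{k+P_k}\Big)(\tau-h_k).
\end{equation}
The map $\tau\mapsto\tanh(\tau/2)$ is a Lipschitz conformal map of $\Sigma$ onto the unit disc. Let $K_r$ be the preimage of the closed disc of radius $r$. Fix $0<r<R<1$ and put
\[
a_k=\max\Big(1,\ \max_{K_r}|P_k|\Big),\qquad \lambda_k=\log(k/a_k)\le\log k .
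\]
By Step 1 we have $\lambda_k\to\infty$, and $|P_k|\le k$ on $K_R$ for large $k$. Hadamard's three circles theorem shows that on $K_{r\exp(1/\lambda_k)}$,
\[
|P_k|\le a_k\,(k/a_k)^{1/(\lambda_k\log(R/r))}=e^{1/\log(R/r)}\,a_k .
\]
This set contains the $2\delta/\lambda_k$-neighbourhood of $K_r$ for some fixed $\delta>0$. By Cauchy's estimates, on the $\delta/\lambda_k$-neighbourhood of $K_r$ we have
\[
|P_k|\le Ca_k,\qquad |P_k'|\le Ca_k\lambda_k,\qquad |P_k''|\le Ca_k\lambda_k^2 .
\]
Let $\tau\in K_r$ and $\tau'=\tau-h_k$. For large $k$ the segment $[\tau',\tau]$ lies in that neighbourhood. Then (\ref{recP}) and Taylor's formula at $\tau'$ give
\[
P_{k+1}(\tau)-P_k(\tau)=P_k'(\tau')\Big(\frac1{k+P_k(\tau')}-h_k\Big)+O\Big(\frac{a_k\lambda_k^2}{k^2}\Big).
\]
The bracket is $O(a_k/k^2)$ because $a_k=o(k)$. Therefore
\begin{equation}\label{boot}
a_{k+1}\le a_k\Big(1+C\,\frac{a_k\lambda_k+\lambda_k^2}{k^2}\Big).
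\end{equation}
Now $a_k\lambda_k/k=\lambda_ke^{-\lambda_k}\to0$ and $\lambda_k^2/k\to0$. Hence $a_{k+1}\le a_k(1+1/(2k))$ for large $k$, which gives $a_k=O(\sqrt k)$. With this bound, the factor in (\ref{boot}) is $1+O(k^{-3/2}\log k)$. The corresponding infinite product converges, so $(a_k)$ is bounded. Since $r<1$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Following a saddle point}

Suppose now that $g=e^{-\psi}$ with $\psi$ holomorphic on $\HH$. If $k\sim\kappa n$, then $\xi\in\HH$ is a saddle point of the integral (\ref{I}) when $z=\kappa/\xi-\psi'(\xi)$. In general there are many saddle points, and most of them have no influence on the integral. The next result says that in the absence of zeros, every one of them is dominant. Here $n$ tends to infinity along an arbitrary infinite set.

\begin{theorem}\label{saddle}
Let $g=e^{-\psi}$ with $\psi$ holomorphic on $\HH$, and let $k_n/n\to\kappa\in\RR$. Assume either that $k_n\ge1$ for all $n$, or that $|g(x)|\le e^{-a/x}$ for some $a>0$. Suppose that $I_{k,n}$ has no zero in $\HH$ for every $n$ and every real $k\ge k_n$. If $\xi\in\HH$ and $\zeta=\kappa/\xi-\psi'(\xi)\in\HH$, then
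\[
\frac{I_{k_n+1,n}(\zeta)}{I_{k_n,n}(\zeta)}\longrightarrow\xi .
\]
\end{theorem}

\begin{proof}
We drop the index $n$ and put $w_k=I_{k+1}/I_k=-I_k'/(nI_k)$. For $k\ge k_n$ this function is holomorphic and zero-free on $\HH$, and (\ref{der}) gives
\begin{equation}\label{hopf}
w_{k+1}=w_k-\frac{w_k'}{n\,w_k}.
\end{equation}
We first treat large values of $k/n$, and then use (\ref{hopf}) to descend to $k_n$.

\medskip
\emph{Step 1: real saddle points, for large $k/n$.} Let $H(u)=u-1-\log u$. There is a constant $C_0>0$ such that
\[
\re\big[\psi(x)-\psi(y)-\psi'(y)(x-y)\big]\ge-C_0H(x/y),\qquad x>0,\ y\in[1,2].
\]
For $x\in[1/2,4]$ this follows from Taylor's formula. For other $x$ it follows from $\re\psi(x)\ge0$, since $H(x/y)/(1+x)$ is then bounded below by a positive constant.

Let $D$ be an open disc, relatively compact in $\HH$, which contains $\xi$ and $[1,2]$. Fix $\rho>\max(\kappa,C_0)$ so large that $Z(y)=\rho/y-\psi'(y)$ lies in $\HH$ for all $y\in D$. For $y\in[1,2]$, the phase $\Phi_y(x)=\rho\log x-Z(y)x-\psi(x)$ satisfies
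\[
\Phi_y'(y)=0,\qquad \re\big[\Phi_y(x)-\Phi_y(y)\big]\le-(\rho-C_0)H(x/y)\quad(x>0).
\]
In particular $\re\Phi_y''(y)<0$. Laplace's method applies on the real axis, and yields
\begin{equation}\label{laplace}
I_{\rho n+\theta}(Z(y))=\int_0^\infty x^{\theta-1}e^{n\Phi_y(x)}\,dx\ \sim\ y^{\theta-1}e^{n\Phi_y(y)}\sqrt{\frac{2\pi}{-n\Phi_y''(y)}}
\end{equation}
uniformly in $\theta\in[0,2]$. Hence $w_k(Z(y))\to y$ for every $y\in[1,2]$, uniformly in $k\in[\rho n,\rho n+1]$.

\medskip
\emph{Step 2: uniform bounds.} Let $n$ be large and $k\in[k_n,\rho n+1]$. We have $|I_k|\le e^{Cn}$ on each compact subset of $\HH$. Indeed, on $[1,\infty)$ the modulus of the integrand is at most $(x^\rho e^{-x\re z})^n$. On $(0,1)$ it is at most $1$ or at most $(x^{-C}e^{-a/x})^n$, depending on which assumption holds.

For a lower bound, choose an integer $j\ge0$ with $k+j\in[\rho n,\rho n+1]$, so that $j\le Cn$. Let $K\subset\HH$ be a fixed closed disc with centre $Z(1)$ and radius $r$. By (\ref{laplace}), (\ref{der}) and Cauchy's estimate,
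\[
e^{-Cn}\le|I_{k+j}(Z(1))|\le\frac{j!}{(nr)^j}\max_K|I_k|\le e^{Cn}\max_K|I_k| .
\]
Since $I_k$ has no zero, Lemma~\ref{harnack} applies to the functions $n^{-1}\log I_k$. Thus $w_k$, $w_k'$ and $w_k''$ are bounded on compact subsets of $\HH$, uniformly in $n$ and $k\in[k_n,\rho n+1]$. By Montel's theorem and the identity theorem, the conclusion of Step~1 now extends to all $y\in D$. In particular, it holds for $y=\xi$.

\medskip
\emph{Step 3: the descent.} For $k\in[k_n,\rho n+1]$, put
\[
z(k)=\frac{k}{n\xi}-\psi'(\xi),\qquad e(k)=w_k(z(k))-\xi .
\]
The real part of $z(k)$ increases with $k$, and $z(k_n)\to\zeta\in\HH$. For large $n$, all the points $z(k)$ therefore lie in a fixed compact subset of $\HH$. The function $e$ is continuous in $k$. By Step 2,
\[
\eta_n=\sup_{k\in[\rho n,\rho n+1]}|e(k)|\longrightarrow0 .
\]
Suppose that $k\le\rho n$ and $|e(k)|\le|\xi|/2$, so that $|w_k(z(k))|\ge|\xi|/2$. Evaluate (\ref{hopf}) at $z(k+1)=z(k)+1/(n\xi)$ and expand around $z=z(k)$. The bounds of Step 2 give
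\[
e(k+1)=e(k)+\frac{w_k'(z)}{n}\Big(\frac1\xi-\frac1{w_k(z)}\Big)+O(n^{-2})
=e(k)\Big(1+\frac{w_k'(z)}{n\,\xi\,w_k(z)}\Big)+O(n^{-2}).
\]
Consequently
\begin{equation}\label{gron}
|e(k)|+\frac1n\le\Big(1+\frac Cn\Big)\Big(|e(k+1)|+\frac1n\Big).
\end{equation}
For large $n$, let $k^*$ be the smallest number in $[k_n,\rho n]$ such that $|e|\le|\xi|/2$ on $[k^*,\rho n+1]$. We apply (\ref{gron}) at $k^*,k^*+1,\dots$ until we reach the interval $[\rho n,\rho n+1]$. This takes $O(n)$ steps, so that $|e(k^*)|\le C(\eta_n+1/n)$. For large $n$ this is strictly less than $|\xi|/2$, and the continuity of $e$ forces $k^*=k_n$. Hence $e(k_n)\to0$. Since $z(k_n)\to\zeta$ and $w_{k_n}'$ is locally bounded, we obtain $w_{k_n}(\zeta)\to\xi$.
\end{proof}

\begin{remarks}
(a) Equation (\ref{hopf}) is a discrete Hopf equation, and $z(k)$ is one of its characteristic lines. This equation is known to govern the zeros of polynomials under repeated differentiation; see \cite{MR} and the references given there. Rescaling and saddle points were used by Bergweiler and Eremenko \cite{BE} to produce non-real zeros of high derivatives of entire functions.

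(b) Non-integer values of $k$ are essential only in the continuity argument of Step~3. It rules out a jump of $w_k$ to a value close to zero, which (\ref{hopf}) alone would allow.
\end{remarks}

\section{The maximality of Thorin's class}\label{s3}

\subsection{The main result and its consequences}

Recall that $S_n$ is the sum of $n$ independent copies of $X$.

\begin{theorem}\label{converse}
For every real random variable $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X\in\cT$.
\item[(b)] $\G_k\times(S_n-c)$ is ID for all $n\ge1$, $k\ge1$ and $c\in\RR$.
\item[(c)] There are infinitely many $n$ such that, for all $k\ge1$ and $c\in\RR$, the characteristic function of $\G_k\times(S_n-c)$ has no real zero.
\item[(d)] There are infinitely many $n$ such that $\EE[(S_n-z)^{-k}]\neq0$ for all $k\ge1$ and $z\in\CC\setminus\RR$.
\end{enumerate}
In this case, the variables in \textup{(b)} belong to $\cT$.
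\end{theorem}

It follows at once that $\cT$ is the largest class of ID laws closed under sums, translations and multiplication by gamma variables. The next corollary shows that the gamma laws play no special role. We call a nonempty class \emph{affine} if, together with $X$ and $Y$, it contains $aX+bY+c$ for all real $a,b,c$.

\begin{corollary}\label{max}
Let $\cC$ be an affine class of ID laws on $\RR$. Each of the following conditions implies that $\cC\subset\cT$.
\begin{enumerate}
\item[(i)] $\cC$ is closed under multiplication by lognormal variables.
\item[(ii)] $\cC$ is closed under multiplication by its own nonnegative members, and one of these is non-degenerate with finite variance.
\end{enumerate}
\end{corollary}

\begin{proof}
The weak closure $\bar\cC$ of $\cC$ is again an affine class of ID laws. We claim that it satisfies (i) in both cases. In the first case this is clear. In the second, let $Y\ge0$ be a member of $\cC$ with variance $1$, let $Y_1,Y_2,\dots$ be copies of $Y$, and put $\varepsilon=\sigma/\sqrt m$. As $m\to\infty$, we have $\varepsilon^{-1}\log(1+\varepsilon Y)\to Y$ in $L^2$. By the central limit theorem, suitable positive multiples of $\prod_{j\le m}(1+\varepsilon Y_j)$ converge in law to $e^{\sigma N}$, where $N$ is standard Gaussian. These multiples are nonnegative members of $\cC$, which proves the claim. Since $\bar\cC$ contains the constants, it also contains the lognormal laws.

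Next we show that $\bar\cC$ contains a standard Cauchy variable $\mathbf C$. The variable $e^{\sigma N-\sigma^2}$ has density
\[
p_\sigma\,x^{-2}e^{-(\log x)^2/2\sigma^2},\qquad p_\sigma=\frac{e^{-\sigma^2/2}}{\sigma\sqrt{2\pi}}.
\]
Fix $t\neq0$ and let $\sigma\to\infty$. The characteristic function $\chi$ of this variable satisfies $1-\re\chi(t)\sim\pi|t|p_\sigma/2$ and $|1-\chi(t)|=O(\sigma p_\sigma)$. Hence $1-|\chi(t)|^2\sim\pi|t|p_\sigma$, and $|\chi(t)|^{2\lfloor1/p_\sigma\rfloor}\to e^{-\pi|t|}$. As $\bar\cC$ is affine and closed, $\mathbf C\in\bar\cC$.

Finally, let $X\in\cC$ have characteristic function $\varphi$, and let $z=y+ic\in\HH$. The variable $e^{k\sigma^2+\sigma N}\times(S_n+y\mathbf C-c)$ is in $\bar\cC$, so its characteristic function does not vanish at $1$. This means that
\[
\int_0^\infty x^{k-1}e^{-(\log x)^2/2\sigma^2}e^{-zx}\varphi(x)^n\,dx\neq0 .
\]
As $\sigma\to\infty$, the integral converges locally uniformly on $\HH$ to $\Gamma(k)\,\EE[(z-iS_n)^{-k}]$, which is not identically zero. By Hurwitz's theorem it has no zero. This is condition (d) of Theorem~\ref{converse}.
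\end{proof}

The class $\cT$ satisfies (i) by Corollary 1.1 in \cite{Kl}, so it is the largest affine class of ID laws that does. On the half-line, we obtain that Bondesson's product theorem \cite{B15} has no extension inside BO.

\begin{corollary}\label{BO}
A nonnegative variable $X$ is GGC if and only if $\G_k\times S_n$ is in BO for all $k\ge1$ and $n\ge1$. In particular, no subclass of BO strictly containing GGC is closed under sums and products.
\end{corollary}

\begin{proof}
The direct part follows from the last assertion of Theorem~\ref{converse}. Conversely, the Laplace exponent of a law in BO is a complete Bernstein function, and so extends holomorphically to $\CC\setminus(-\infty,0]$; see Chapters 6 and 9 of \cite{SSV}. The Laplace transform $\EE[(1+\lambda S_n)^{-k}]$ of $\G_k\times S_n$ therefore has no zero in this domain. Taking $\lambda=-1/z$ gives (d).
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

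We need two lemmas. The first is the classical description of $\cT$ by Pick functions, see Chapter 7 of \cite{B}, in the form that we use.

\begin{lemma}\label{pick}
Suppose that $\EE[e^{ixX}]=e^{-\psi(x)}$ for $x>0$, where $\psi$ is holomorphic on $\HH$ and $\re\psi'\ge0$. Then $X\in\cT$.
\end{lemma}

\begin{proof}
By Herglotz's theorem,
\[
\psi'(x)=-ib+\sigma^2x+\int_\RR\Big(\frac1{x+it}+\frac{it}{1+t^2}\Big)U(dt)
\]
for some positive measure $U$. We may normalize $\psi$ so that $\psi(0+)=0$. Integrating the real part over $(0,1)$ gives $2\re\psi(1)=\sigma^2+\int\log(1+t^{-2})\,U(dt)$. This integral is therefore finite, and $U(\{0\})=0$. Integrating $\psi'$ now gives (\ref{thorin}).
\end{proof}

The second lemma serves only for the direct implications. It uses Bondesson's hyperbolic change of variables \cite{B90}, which was adapted to characteristic functions in \cite{Kl}. We include the short proof to keep the paper self-contained.

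\begin{lemma}\label{direct}
Let $g$ and $k$ be as in \textup{(\ref{I})}. Suppose that for every $u>0$, the product $g(uv)\overline{g(u/v)}$ is a positive definite function of $w=v-1/v\in\RR$. Then $I_{k,n}$ has no zero in $\HH$, and $\re(I_{k+1,n}/I_{k,n})\ge0$.
\end{lemma}

\begin{proof}
Write $nz=y+ic$ and $G(x)=e^{-nzx}g(x)^n$. The function
\[
G(uv)\overline{G(u/v)}=e^{-yu\sqrt{w^2+4}}\,e^{-icuw}\,\big(g(uv)\overline{g(u/v)}\big)^n
\]
is continuous and integrable in $w$. It is positive definite, because its first factor is a CM function of $w^2$. Its integral over $\RR$ is therefore nonnegative. The substitution $x=uv$, $x'=u/v$ gives
\begin{align*}
2\re\big(I_{k+1,n}(z)\overline{I_{k,n}(z)}\big)
&=\int_0^\infty\!\!\int_0^\infty(x+x')(xx')^{k-1}G(x)\overline{G(x')}\,dx\,dx'\\
&=2\int_0^\infty u^{2k}\int_\RR G(uv)\overline{G(u/v)}\,dw\,du\ \ge\ 0 .
\end{align*}
By (\ref{der}), the meromorphic function $-I_{k,n}'/I_{k,n}$ has a nonnegative real part. It can therefore have no pole.
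\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Take $g(x)=\EE[e^{ixX}]$ for $x>0$. Then, for $z\in\HH$ and $t>0$,
\begin{equation}\label{link}
I_{k,n}(z)=\Gamma(k)\,\EE[(nz-iS_n)^{-k}],\qquad
\EE\big[e^{it\G_k(S_n-c)}\big]=\frac{t^{-k}}{\Gamma(k)}\,I_{k,n}\Big(\frac{t^{-1}+ic}{n}\Big).
\end{equation}
By complex conjugation, (c) and (d) are thus both equivalent to the following statement: for infinitely many $n$ and all $k\ge1$, the function $I_{k,n}$ has no zero in $\HH$. The implication (b) $\Rightarrow$ (c) is classical.

\medskip
(d) $\Rightarrow$ (a). By Theorem~\ref{analytic}, $g=e^{-\psi}$ with $\psi$ holomorphic on $\HH$. Suppose that $\re\psi'(\xi)<0$ for some $\xi\in\HH$. Then $\zeta=-\psi'(\xi)\in\HH$, and Theorem~\ref{saddle} with $k_n=1$ and $\kappa=0$ shows that $I_{2,n}(\zeta)/I_{1,n}(\zeta)\to\xi\neq0$. On the other hand,
\begin{equation}\label{herglotz}
|I_{2,n}(\zeta)|\le\EE\big[|n\zeta-iS_n|^{-2}\big]\le\frac{\re I_{1,n}(\zeta)}{n\re\zeta},
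\end{equation}
so the same ratio tends to $0$. This contradiction proves that $\re\psi'\ge0$ on $\HH$, and Lemma~\ref{pick} gives $X\in\cT$.

\medskip
(a) $\Rightarrow$ (b). Since $S_n-c\in\cT$, it suffices to prove that $\G_k\times X\in\cT$. By (\ref{thorin}), with $w=v-1/v$,
\[
g(uv)\overline{g(u/v)}=\exp\Big[ibuw-\frac{\sigma^2u^2(w^2+2)}2-\int\Big(\log\Big(1+\frac{u^2}{t^2}-\frac{iuw}t\Big)+\frac{iuwt}{1+t^2}\Big)U(dt)\Big].
\]
When $U$ has finite support, this is a positive multiple of a characteristic function in $w$. By passing to pointwise limits, it is positive definite for every $U$. By Lemma~\ref{direct}, the function $h=-I_{k,1}'/I_{k,1}$ is holomorphic on $\HH$ with $\re h\ge0$. By (\ref{link}), $zh(z)\to k$ as $z\to+\infty$. Nevanlinna's theorem then gives $h(z)=k\int(z-is)^{-1}\nu(ds)$ for a probability measure $\nu$ on $\RR$.

For $x>0$, the characteristic function of $\G_k\times X$ equals $x^{-k}I_{k,1}(1/x)/\Gamma(k)$. It has the form $e^{-\tilde\psi(x)}$ with $\tilde\psi$ holomorphic on $\HH$, and
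\[
\tilde\psi'(x)=\frac kx-\frac{h(1/x)}{x^2}=k\int_{s\neq0}\frac{\nu(ds)}{x+i/s}.
\]
This has a nonnegative real part, so $\G_k\times X\in\cT$ by Lemma~\ref{pick}.
\end{proof}

\begin{remarks}
(a) Theorem~\ref{converse} gives an easy way to produce laws which are not ID. Suppose that $g$ extends holomorphically to $\HH$ and to a neighbourhood of a point $x_0\in i\RR$, with $g(x_0)=0$. Then $\re(-g'/g)<0$ just to the right of $x_0$, so $X\notin\cT$. For every large $n$, some product $\G_k\times(S_n-c)$ then fails to be ID.

(b) Condition (d) for $n=1$ alone is not sufficient. For the Cauchy mixture with $g(x)=(e^{-x}+e^{-2x})/2$, the function $I_{k,1}$ is proportional to $(z+1)^{-k}+(z+2)^{-k}$. It has no zero in $\HH$, because $|z+1|<|z+2|$ there. But $g(i\pi)=0$, so this law is not in $\cT$.

(c) Let $Z_\alpha$ be a positive $\alpha$-stable variable with $1/\alpha$ not an integer. The function $\EE[Z_\alpha^{ix}]=\Gamma(1-ix/\alpha)/\Gamma(1-ix)$ vanishes at $x=-i$, so $\log Z_\alpha\notin\cT$. Since $\cT$ is weakly closed and $(Z_\alpha^p-1)/p\to\log Z_\alpha$, the power $Z_\alpha^p$ is not GGC for small $p>0$. Whether such powers are GGC was asked in Section 3.3 of \cite{JS}. They are in BO by \cite{W}, but they belong to none of the classes considered in Corollary~\ref{max}.
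\end{remarks}

\section{HCM functions and positive variables}\label{s4}

The HCM class is closed under $f\mapsto f^n$ and under multiplication by the generalized inverse Gaussian weights $x^{k-1}e^{-a/x-bx}$. The next result shows that these operations characterize it, again through an absence of zeros. The growth condition in the statement holds for every HCM function, because $f(e^t)$ is then log-concave.

\begin{theorem}\label{hcm}
Let $f:(0,\infty)\to[0,\infty)$ be continuous, not identically zero, and bounded by a multiple of a power of $x+1/x$. Then $f$ is HCM if and only if, for all $n\ge1$, $k\in\RR$ and $a,b>0$, the probability density proportional to
\begin{equation}\label{tilt}
x^{k-1}f(x^2)^n\,e^{-a/x-bx},\qquad x>0,
\end{equation}
has a characteristic function without real zeros.
\end{theorem}

This is a converse, up to a square root, to the theorem that HCM densities are ID. Indeed, let $q$ satisfy the same standing assumptions as $f$. If $q$ is HCM, then all densities proportional to $x^{k-1}q(x)^ne^{-a/x-bx}$ are ID. If all these densities are ID, then Theorem~\ref{hcm} shows that $q(\sqrt x)$ is HCM.

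We use the following known criterion; see Chapter 5 of \cite{B}.

\begin{lemma}\label{pickhcm}
Let $\psi$ be holomorphic on $\HH$ and real on $(0,\infty)$. If $\im(\xi\psi'(\xi))\ge0$ for all $\xi\in\HH$ with $\im\xi>0$, then $f(y)=e^{-\psi(\sqrt y)}$ is HCM.
\end{lemma}

\begin{proof}
The function $-yf'(y)/f(y)$ is holomorphic on $\CC\setminus(-\infty,0]$, real on $(0,\infty)$, and has a nonnegative imaginary part on the upper half-plane. It therefore equals
\[
\beta+by-\frac ay+\int_{(0,\infty)}\Big(\frac t{1+t^2}-\frac1{y+t}\Big)\nu(dt)
\]
with $\beta\in\RR$, $a,b\ge0$ and $\nu$ a positive measure. After integration, $f$ appears as a pointwise limit of products of positive constants and functions $y^r$, $e^{-by}$, $e^{-a/y}$ and $(y+t)^{-\gamma}$ with $r\in\RR$ and $\gamma\ge0$. These functions are HCM, and the HCM property is preserved by products and pointwise limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hcm}]
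For $\varepsilon>0$, put $g(x)=c_\varepsilon f(x^2)e^{-\varepsilon(x+1/x)}$, where $c_\varepsilon>0$ is so small that $g(x)\le e^{-\varepsilon/(2x)}$. The condition on (\ref{tilt}) says exactly that $I_{k,n}$ has no zero in $\HH$, for all $\varepsilon>0$, $n\ge1$ and $k\in\RR$.

Suppose that $f$ is HCM, and let $w=v-1/v$. Then $f(u^2v^2)f(u^2/v^2)$ is a CM function of $v^2+v^{-2}=w^2+2$, and $v+1/v=\sqrt{w^2+4}$. Hence $g(uv)g(u/v)$ is a CM function of $w^2$, and so is positive definite in $w$. Lemma~\ref{direct} shows that there are no zeros.

Conversely, suppose that there are no zeros. By Theorem~\ref{analytic}, $g=e^{-\psi}$ with $\psi$ holomorphic on $\HH$, and we may take $\psi$ real on $(0,\infty)$. Suppose that $\im(\xi\psi'(\xi))<0$ for some $\xi\in\HH$ with $\im\xi>0$. Put
\begin{equation}\label{kappa}
\zeta=-\frac{\im(\xi\psi'(\xi))}{\im\xi}>0,\qquad\kappa=\zeta\xi+\xi\psi'(\xi).
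\end{equation}
Then $\kappa$ is real and $\zeta=\kappa/\xi-\psi'(\xi)$. By Theorem~\ref{saddle} with $k_n=\kappa n$, the real numbers $I_{k_n+1,n}(\zeta)/I_{k_n,n}(\zeta)$ converge to the non-real number $\xi$. This is impossible. By Lemma~\ref{pickhcm}, the function $g(\sqrt y)$ is therefore HCM. Dividing by $c_\varepsilon$ and letting $\varepsilon\to0$ shows that $f$ is HCM.
\end{proof}

We finally return to Theorem~\ref{converse} for a nonnegative $X$, this time without translations, so that all the variables stay on the half-line. Recall from \cite{B90} that $X$ is GGC if and only if its Laplace transform is HCM.

\begin{proposition}\label{half}
Let $X\ge0$. Suppose that there are infinitely many $n$ such that $\G_k\times S_n$ is ID for all $k\ge1$. Then $\lambda\mapsto\EE[e^{-\sqrt\lambda X}]$ is HCM.
\end{proposition}

\begin{proof}
Take $g(x)=\EE[e^{-xX}]$. Then
\[
I_{k,n}(z)=\Gamma(k)\,\EE[(nz+S_n)^{-k}]=\Gamma(k)\,(nz)^{-k}\,\EE\big[e^{-\G_kS_n/(nz)}\big].
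\]
The Laplace transform of an ID law on $[0,\infty)$ has no zero in $\HH$. By Theorem~\ref{analytic}, $g=e^{-\psi}$ with $\psi$ holomorphic on $\HH$ and real on $(0,\infty)$. Suppose that the condition of Lemma~\ref{pickhcm} fails at $\xi$, and define $\zeta$ and $\kappa$ by (\ref{kappa}).

If $\kappa>0$, then $\kappa n\ge1$ for large $n$, and we reach the same contradiction as in the previous proof. If $\kappa\le0$, then $\zeta_0=-\psi'(\xi)=\zeta-\kappa/\xi$ lies in $\HH$. Theorem~\ref{saddle} with $k_n=1$ gives $I_{2,n}(\zeta_0)/I_{1,n}(\zeta_0)\to\xi$. This contradicts (\ref{herglotz}), which remains valid at $\zeta_0$ with $S_n$ in place of $-iS_n$. Hence Lemma~\ref{pickhcm} applies.
\end{proof}

This is enough to show that the product theorem fails for self-decomposable laws, even with the weak conclusion ID. Let $D_n$ be the generalized Dickman variable with
\[
\EE[e^{-xD_n}]=\exp\Big[-n\int_0^1(1-e^{-xt})\,\frac{dt}t\Big].
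\]
It is SD, because $t$ times its L\'evy density is nonincreasing.

\begin{corollary}
For every large $n$, there is $k\ge1$ such that $\G_k\times D_n$ is not ID.
\end{corollary}

\begin{proof}
For $X=D_1$, the sum $S_n$ has the law of $D_n$, and $\xi\psi'(\xi)=1-e^{-\xi}$. At $\xi=1+3\pi i/2$ the imaginary part equals $-1/e$. The proof of Proposition~\ref{half} shows that this is impossible if $\G_k\times D_n$ is ID for all $k\ge1$ and infinitely many $n$.
\end{proof}

\begin{remarks}
(a) Let $\cC$ be a class of ID laws on $[0,\infty)$ which contains GGC and is closed under sums and products. Corollary~\ref{BO} shows that $\cC=\mathrm{GGC}$ if $\cC\subset\mathrm{BO}$. Proposition~\ref{half} shows that in any case, the Laplace transform of each member of $\cC$ becomes HCM after the substitution $\lambda\mapsto\sqrt\lambda$.

(b) We do not know whether $\cC=\mathrm{GGC}$ always holds. The proof of Theorem~\ref{converse} needs translations by arbitrary real constants, and these leave the half-line.
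\end{remarks}

\begin{thebibliography}{99}

\bibitem{BE} Bergweiler, W. and Eremenko, A. (2006). Proof of a conjecture of P\'olya on the zeros of successive derivatives of real entire functions. \emph{Acta Math.} \textbf{197} 145--166.

\bibitem{B90} Bondesson, L. (1990). Generalized gamma convolutions and complete monotonicity. \emph{Probab. Theory Related Fields} \textbf{85} 181--194.

\bibitem{B} Bondesson, L. (1992). \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics \textbf{76}. New York: Springer.

\bibitem{B15} Bondesson, L. (2015). A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables. \emph{J. Theoret. Probab.} \textbf{28} 1063--1081.

\bibitem{BS} Bosch, P. and Simon, T. (2016). A proof of Bondesson's conjecture on stable densities. \emph{Ark. Mat.} \textbf{54} 31--38.

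\bibitem{JS} Jedidi, W. and Simon, T. (2013). Further examples of GGC and HCM densities. \emph{Bernoulli} \textbf{19} 1818--1838.

\bibitem{Kl} Kloster, T.K. (2026). A characterization and closure property of Thorin's class. arXiv:2611.01058.

\bibitem{KS} Kwa\'snicki, M. and Simon, T. (2022). Characterisation of the class of bell-shaped functions. \emph{Math. Z.} \textbf{301} 2659--2683.

\bibitem{MR} Mart\'inez-Finkelshtein, A. and Rakhmanov, E.A. (2024). Flow of the zeros of polynomials under iterated differentiation. arXiv:2408.13851.

\bibitem{N} Newman, C.M. (1976). Fourier transforms with only real zeros. \emph{Proc. Amer. Math. Soc.} \textbf{61} 245--251.

\bibitem{SSV} Schilling, R.L., Song, R. and Vondra\v{c}ek, Z. (2010). \emph{Bernstein Functions: Theory and Applications}. Berlin: de Gruyter.

\bibitem{Sj} Sj\"odin, T. (2026). The power problem for generalized gamma convolutions (GGC) and related questions. arXiv:2601.04038.

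\bibitem{SVH} Steutel, F.W. and van Harn, K. (2004). \emph{Infinite Divisibility of Probability Distributions on the Real Line}. New York: Dekker.

\bibitem{T77} Thorin, O. (1977). On the infinite divisibility of the lognormal distribution. \emph{Scand. Actuar. J.} 121--148.

\bibitem{T78} Thorin, O. (1978). An extension of the notion of a generalized $\Gamma$-convolution. \emph{Scand. Actuar. J.} 141--149.

\bibitem{W} Wang, M. (2026). Infinite divisibility of powers of positive stable random variables. arXiv:2609.31802.

\bibitem{WY} Wang, M. and Yin, S. (2026). Powers of generalized gamma convolutions. arXiv:2609.26558.

\end{thebibliography}
\end{document}
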